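\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\sS}{\mathscr S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fK}{\mathfrak K}
\newcommand{\ab}{\mathrm{ab}}
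\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Or}{\mathrm O}
\newcommand{\TO}{\mathrm{TO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ST}{\mathrm{ST}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Maximal tori and the Kottwitz formula\\ for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kottwitz's formula for the Lefschetz numbers of Frobenius--Hecke correspondences on a Shimura variety of Hodge type with hyperspecial level at $p$, and we deduce its stable form. The derived group and the automorphic coefficient system are arbitrary. Both statements are theorems of D.~U.~Lee, extended to abelian type by Kisin, Shin and Zhu. Their proofs pass through the Galois gerbs of Langlands and Rapoport. Ours starts from the same geometric results of Kisin and uses no gerbs. It rests on the observation that the vanishing of the Kottwitz invariant is the Tate--Nakayama reciprocity law for a suitable maximal torus. The embeddings of this one torus then produce, and count, all the objects with given local invariants.
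\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

We prove anew two formulas conjectured by Kottwitz \cite[(3.1), Thm.~7.2]{Kot90} and established for Shimura varieties of Hodge type by Lee \cite[Thms.~1.1.1, 1.1.2]{Lee}.

Let $(G,X)$ be a Shimura datum of Hodge type with reflex field $E$, and let $K=K_pK^p$ with $K_p$ hyperspecial and $K^p$ sufficiently small. Let $\wp$ be a place of $E$ with residue field $\mathbb F_{p^r}$, and $\Phi$ a geometric Frobenius at $\wp$. For $\ell\ne p$, an algebraic representation $\xi$ of $G$ over $\Qb_\ell\simeq\C$ defines a lisse sheaf $\mathscr F_K$ on $\mathrm{Sh}_K(G,X)$. For $m\ge1$ and $f^p\in\mathcal H(G(\A_f^p)/\!\!/K^p)$, put $n=mr$ and
\[
\mathrm{Lef}(m,f^p)=\sum_i(-1)^i\tr\bigl(\Phi^m\times f^p\mid H^i_c(\mathrm{Sh}_K(G,X)_{\Qb},\mathscr F_K)\bigr).
\]

\begin{thm}\label{thm:stable}
For all $m$ beyond a bound $m(f^p)$, there are functions $f^{H_1}$ such that
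\[
\mathrm{Lef}(m,f^p)=\sum_{\underline H}\iota(G,\underline H)\,\ST^{H_1}_{\mathrm{ell}}(f^{H_1}).
\]
Here $\underline H$ runs over the isomorphism classes of elliptic endoscopic data of $G$, each with a $z$-pair $(H_1,\xi_1)$, and $\ST^{H_1}_{\mathrm{ell}}$ is the elliptic part of the stable trace formula. If $G^{\ad}$ is $\Q$-anisotropic or $f^p$ is the unit element, the formula holds for all $m\ge1$.
\end{thm}

This follows by stabilization from the next theorem, which is our main concern.

\begin{thm}\label{thm:count}
For $m$ in the same range,
\[
\mathrm{Lef}(m,f^p)=\sum_{(\gamma_0;\gamma,\delta)}c(\gamma_0;\gamma,\delta)\,\Or_\gamma(f^p)\,\TO_\delta(\phi_p)\,\tr\xi(\gamma_0).
\]
The sum runs over all stable equivalence classes of stable Kottwitz triples of level $n$ with trivial Kottwitz invariant.
\end{thm}

The terms are defined in \S\ref{sec:param} and \S\ref{sec:stab}. The constant $c(\gamma_0;\gamma,\delta)$ is given by (\ref{eq:c}) and agrees with that of \cite{Lee}.

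\subsection{Strategy of proof}

By Kisin's work \cite{Kis17}, the fixed points to be counted are grouped according to pairs $(x,\epsilon)$. Here $x$ is an abelian variety with tensors over $\Fpb$, taken up to isogeny, and $\epsilon$ is a self-isogeny which plays the part of Frobenius. Each pair contributes a volume times $\Or_\gamma\TO_\delta$. The problem is to decide which triples $(\gamma_0;\gamma,\delta)$ come from pairs, and from how many.

\subsubsection{The works of Lee and of Kisin, Shin and Zhu}
Lee first solves the analogous problem for the admissible morphisms of Langlands and Rapoport \cite{LR87}. He constructs an admissible pair with the right $\gamma_0$, using elliptic tori adapted to a special parahoric subgroup, and then corrects $\gamma$ and $\delta$ by a cocycle \cite[\S\S3--5]{Lee}. He carries the answer over to abelian varieties by means of special points and Kisin's twisting construction \cite[\S6.2]{Lee}. Kisin, Shin and Zhu \cite{KSZ} prove a controlled version of the Langlands--Rapoport conjecture and derive the formula from it, which lets them treat all data of abelian type. The recent progress on that conjecture discussed in \cite{Mil26} is not used here; deriving the formula from the conjecture itself already requires the analysis of admissible morphisms.

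\subsubsection{From one maximal torus to the Kottwitz formula}
Let $I_0$ be the connected centralizer of $\gamma_0$. We choose a maximal torus $T\subset I_0$ which is elliptic at enough places, and a cocharacter $\mu$ of $T$ with the right slopes at $p$. Consider the embeddings $i:T\to G$, stably conjugate to the inclusion, which make $\mu$ a Hodge cocharacter. Each has a class $t(i)\in H^1(\Q,T)$ and gives a special point, hence a pair $(x_i,\epsilon_i)$. The proof consists of three statements.
\begin{itemize}
\item[(a)] The local invariants of $(x_i,\epsilon_i)$ are the localizations of $t(i)$, shifted by $\mu$ at $p$. They can be prescribed all at once exactly when the Kottwitz invariant vanishes.
\item[(b)] Every pair with these invariants is some $(x_i,\epsilon_i)$, for the same $T$ and $\mu$.
\item[(c)] The isomorphisms from $(x_i,\epsilon_i)$ to $(x_{i'},\epsilon_{i'})$ form the torsor induced from $t(i')-t(i)$.
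\end{itemize}
Since the invariant at $p$ is prescribed from the start, the hardest local step of the earlier proofs, namely showing that a first candidate is admissible (\cite[Satz 5.21]{LR87}, \cite[\S5.1]{Lee}), does not arise. Disconnected centralizers are handled by adding a \emph{marking} to each pair, that is, an inner twisting from $I_0$ to its connected automorphism group. We use neither admissible morphisms nor \S\S3--4 of \cite{Kis17}.

\subsubsection{Some further comments}
Several ingredients are borrowed. Our pairs are the virtual abelian varieties of \cite[\S10]{Kot92} with tensors added, and the counting follows \cite{Kot84,Kot92}. The three lemmas of \S\ref{sec:tori}, which we prove, are variants of \cite[Lemmas 5.6, 5.11, 5.12]{LR87}. Tori with prescribed local behaviour were used to construct special points in \cite{LeeNS,KMPS}. The idea of lifting two isogeny classes with the same torus and cocharacter is Kisin's \cite[Prop.~4.4.13]{Kis17}, and is also used in \cite[\S6.2]{Lee}. Kottwitz parameters and formula (\ref{eq:refined}) are from \cite{KSZ}. As far as we know, the one-step construction in (a), and the use of markings to count without gerbs, are new. We claim no novelty for the stabilization: as in \cite{KSZ}, we reduce it by a $z$-extension to Kottwitz's local identities. We do not discuss the partial results of \cite{Lee} at parahoric level.

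Section 2 contains the group theory. Section 3 defines the two sides of the count and states the geometric results that we quote. Sections 4 and 5 prove Theorem \ref{thm:count}, and Section 6 deduces Theorem \ref{thm:stable}.

\medskip\noindent\textbf{Notations}

Fix $\Qb\subset\C$ and embeddings $\Qb\to\Qb_v$, the one at $p$ inducing $\wp$. The Galois groups are $\Gamma\supset\Gamma_v$. Put $L=W(\Fpb)[1/p]$, with Frobenius $\sigma$, and let $L_n$ be the fixed field of $\sigma^n$. We write $k_v=\Q_v$ for $v\ne p,\infty$, and $k_p=L$. Let $\breve K\subset G(L)$ and $K_n\subset G(L_n)$ be the hyperspecial subgroups determined by $K_p$. For a maximal torus $T$ of a connected reductive group $H$, let $T_H$ be its preimage in $H^{\mathrm{sc}}$, so that $\pi_1(H)=X_*(T)/X_*(T_H)$.

We fix a Siegel embedding $G\subset\mathrm{GSp}(V)$ as in \cite[\S1.3]{Kis17}, and tensors $(s_\alpha)$ on $V$ with stabilizer $G$. The scalars form the maximal split central torus $A_G$, both over $\Q$ and over $\R$. For $h\in X$, the cocharacter $\mu_h$ acts on $V^{i,j}$ by $z^i$. It is the inverse of Deligne's cocharacter; with this sign our formulas read as in \cite{Lee}. Its conjugacy class $\{\mu_X\}$ is minuscule, with image $\mu^\natural\in\pi_1(G)$. The function $\phi_p$ is the characteristic function of $K_n\mu_X(p)K_n$. For $b\in G(L)$, put
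\[
X(b)=\{g\in G(L)/\breve K: g^{-1}b\sigma(g)\in\breve K\mu_X(p)\breve K\}.
\]

\section{Preliminaries: Galois cohomology and maximal tori}

\subsection{Galois cohomology}

Let $H$ be a connected reductive $\Q$-group and $T$ a $\Q$-torus. We use the following standard facts.

\begin{itemize}
\item[(C1)] \cite{Kot85,Kot86} At a finite place $v$, the functorial map $\kappa_H:B(H)\to\pi_1(H)_{\Gamma_v}$ is bijective on basic classes. It identifies $H^1(\Q_v,H)$ with the torsion subgroup. The image of the Newton cocharacter $\nu_b$ in $\pi_1(H)_\Q$ is the $\Gamma_v$-average of $\kappa_H(b)$.

\item[(C2)] (Tate--Nakayama; see \cite[Ch.~6]{PR94}.) At each place, the classes in $H^1(\Q_v,T)\subset X_*(T)_{\Gamma_v}$ are represented by the cocharacters $\lambda$ of $\Gamma_v$-average zero; at $\infty$, $\lambda$ gives the cocycle $\lambda(-1)$. A family of local classes comes from $H^1(\Q,T)$ if and only if it has representatives $\lambda_v$, almost all zero, with $\sum_v\lambda_v=0$. (This is the usual condition that the sum vanish in $X_*(T)_\Gamma$, because the $\Gamma_v$ generate every finite quotient of $\Gamma$.) The map $H^1(\Q,T)\to H^1(\R,T)$ is onto. If $T_\R$ is anisotropic, then $\ker^2(\Q,T)=0$.

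\item[(C3)] \cite[\S\S2, 3, 5]{Bor98} For $T$ maximal in $H$ and $F=\Q$ or $\Q_v$, the group $H^1_{\ab}(F,H)=\mathbb H^1(F,T_H\to T)$ is unchanged by inner twisting, and
\[
H^1(F,T_H)\to H^1(F,T)\to H^1_{\ab}(F,H)\to H^2(F,T_H)
\]
is exact. The middle map factors through $H^1(F,H)$. A class in $H^1(\Q,H)$ is determined by its images in $H^1_{\ab}(\Q,H)$ and $H^1(\R,H)$, and is trivial at almost all places. Moreover $\ker^1(\Q,H)\to\ker^1_{\ab}(\Q,H)$ is bijective.

\item[(C4)] (\cite[\S10]{Kot86}, \cite[Thm.~6.21, \S7.1]{PR94}.) If $T\subset H$ is maximal and elliptic at $v$, then $H^1(\Q_v,T)\to H^1(\Q_v,H)$ is onto. If $H_\R$ has an elliptic maximal torus, then $H$ has a maximal $\Q$-torus which is elliptic at any given finite set of places. Elliptic maximal tori of a real group are conjugate over $\R$.
\end{itemize}

\subsection{Three lemmas on maximal tori}\label{sec:tori}

The first lemma is global. The other two concern the places $p$ and $\infty$.

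\begin{lem}\label{lem:lift}
Let $T\subset H$ be a maximal torus, elliptic at $\infty$. Suppose that $c\in H^1(\Q,H)$ is, at every place $v$, the image of a class $u_v\in H^1(\Q_v,T)$. Then $c$ is the image of some $t\in H^1(\Q,T)$ with $t_\infty=u_\infty$.
\end{lem}

\begin{proof}
The image of $c$ in $H^2(\Q,T_H)$ is locally trivial, hence trivial by (C2). So some $t\in H^1(\Q,T)$ has the same image as $c$ in $H^1_{\ab}(\Q,H)$. Then $u_\infty-t_\infty$ comes from $H^1(\R,T_H)$, hence from $H^1(\Q,T_H)$, and we may correct $t$ so that $t_\infty=u_\infty$. Now $t$ maps to $c$ by (C3).
\end{proof}

\begin{lem}\label{lem:p}
Let $I_0\subset G$ be connected reductive of the same rank, and $T\subset I_0$ a maximal torus elliptic at $p$. Let $b\in I_0(L)$ be basic in $I_0$, with $X(b)\ne\emptyset$. Then some $\mu\in X_*(T)\cap\{\mu_X\}$ has $\Gamma_p$-average $\nu_b$.
\end{lem}

\begin{proof}
We work over $\Q_p$. The maximal split subtorus $A$ of $T$ is central in $I_0$, and $\nu_b\in X_*(A)_\Q$. The group $M=Z_G(A)$ contains $I_0$ and is a Levi factor of a parabolic subgroup $MN$. Its maximal split central torus is $A$. Replacing $K_p$ by a $G(\Q_p)$-conjugate, we may assume that its vertex lies in the apartment of a maximal split torus of $M$. Let $T'\subset M$ be the centralizer of that torus; it splits over $L$.

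By the Iwasawa decomposition, $X(b)$ contains a point $ug\breve K$ with $u\in N(L)$ and $g\in M(L)$. By the Cartan decomposition for $M$, we have $g^{-1}b\sigma(g)=k\mu'(p)k'$ with $k,k'\in\breve K\cap M(L)$ and $\mu'\in X_*(T')$. Hence $\mu'(p)N(L)$ meets $\breve K\mu_X(p)\breve K$. So the dominant conjugate of $\mu'$ is at most $\mu_X$ \cite[4.4.4]{BT72}, and it has image $\mu^\natural$ in $\pi_1(G)$. As $\mu_X$ is minuscule, $\mu'\in\{\mu_X\}$.

Choose $\mu\in X_*(T)$ conjugate to $\mu'$ under $M(\Qb_p)$. For every $\Q_p$-rational character $\chi$ of $M$,
\[
\langle\chi,\mu\rangle=\langle\chi,\mu'\rangle=\mathrm{val}_p\,\chi(b)=\langle\chi,\nu_b\rangle .
\]
These characters separate the points of $X_*(A)_\Q$, which contains both $\nu_b$ and the average of $\mu$.
\end{proof}

By (C4), every elliptic maximal torus $T$ of $G_\R$ receives some $h_0\in X$. We write $\mu_0=\mu_{h_0}$.

\begin{lem}\label{lem:infty}
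Let $\mu\in X_*(T)\cap\{\mu_X\}$. The class $\mu-\mu_0\in H^1(\R,T)$ is trivial in $H^1(\R,G)$. If $g\in G(\C)$ and $g^{-1}\bar g\in T(\C)$, then $\Int(g)\circ\mu$ equals $\mu_h$ for some $h\in X$ if and only if $g^{-1}\bar g$ has class $\mu-\mu_0$.
\end{lem}

\begin{proof}
The elements $h_0(\sqrt{-1})$ and $\mu_0(-1)$ agree modulo the centre. So
\[
U=\{u\in G^{\der}(\C):\bar u=\mu_0(-1)\,u\,\mu_0(-1)\}
\]
is a compact real form, and every element of the Weyl group of $T$ has a representative in $U$. Let $W$ be the nonempty set of $w\in U$ which normalize $T$ and satisfy $\Int(w)\circ\mu=\mu_0$. For $w\in W$ we have $w^{-1}\bar w=\mu(-1)\mu_0(-1)$. This proves the first claim. It also shows that $g^{-1}\bar g$ has class $\mu-\mu_0$ exactly when $g\in G(\R)\,W\,T(\C)$. Such a $g$ carries $\mu$ to some $\mu_h$.

Conversely, let $\Int(g)\circ\mu=\mu_h$. Multiplying $g$ on the left by an element of $G(\R)$, we may assume $h=h_0$. Then $T$ and $gTg^{-1}$ are elliptic maximal tori of the centralizer of $h_0$, so we may also assume that they are equal. Now $g\in W\,T(\C)$.
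\end{proof}

\section{Kottwitz parameters and marked pairs}

\subsection{Kottwitz parameters and the Kottwitz invariant}\label{sec:param}

Let $\gamma_0\in G(\Q)$ be $\R$-elliptic, that is, contained in an elliptic maximal torus of $G_\R$. Put $I_0=G_{\gamma_0}^{\circ}$; it contains $\gamma_0$. An element $\gamma_0'\in G(\Q)$ is \emph{stably conjugate} to $\gamma_0$ if $\gamma_0'=g\gamma_0g^{-1}$ with $g\in G(\Qb)$ and $g^{-1}\tau(g)\in I_0$ for all $\tau\in\Gamma$. Let $\Sigma$ be a set of representatives of the $\R$-elliptic elements modulo stable conjugacy.

\begin{defn}
A \emph{Kottwitz parameter} $\fc$ for $\gamma_0$, of level $n$, consists of
\begin{itemize}
\item classes $a_v\in\ker[H^1(\Q_v,I_0)\to H^1(\Q_v,G)]$ for $v\ne p,\infty$, almost all trivial;
\item a class $[b]\in B(I_0)$ with $\kappa_G(b)=\mu^\natural$, such that
\begin{equation}\label{eq:norm}
c^{-1}\gamma_0^{-1}(b\sigma)^nc=\sigma^n\quad\text{for some }c\in G(L).
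\end{equation}
\end{itemize}
\end{defn}

By (\ref{eq:norm}), the slope decomposition of $b\sigma$ on $V_L$ is the decomposition according to the valuations of the eigenvalues of $\gamma_0$. So $\nu_b$ depends only on $\gamma_0$ and $n$, and is central in $I_0$. In particular $b$ is basic in $I_0$. We write $J_b$ for its $\sigma$-centralizer in $I_0$, an inner form of $I_{0,\Q_p}$.

A parameter defines a triple $(\gamma_0;\gamma,\delta)$. If $a_v$ is the class of $g_v^{-1}\tau(g_v)$, put $\gamma_v=g_v\gamma_0g_v^{-1}$; and put $\delta=c^{-1}b\sigma(c)$. Then $\delta\sigma$ commutes with $\sigma^n$, so $\delta\in G(L_n)$, and its norm is $c^{-1}\gamma_0c$. The conjugacy class of each $\gamma_v$ and the $\sigma$-conjugacy class of $\delta$ in $G(L_n)$ depend only on $\fc$. The triples so obtained are the \emph{stable Kottwitz triples} of level $n$. Taking them up to \emph{stable equivalence} means taking $\gamma_0\in\Sigma$, and $\gamma,\delta$ up to these conjugacies. Put
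\[
Y(b,\gamma_0)=\{y\in X(b):(b\sigma)^ny=\gamma_0y\}.
\]
Conjugation by $c^{-1}$ identifies $J_b$ with the connected twisted centralizer $G^\circ_{\delta\sigma}$. By Lang's theorem, $y\mapsto c^{-1}y$ identifies $Y(b,\gamma_0)$ with $X(\delta)\cap G(L_n)/K_n$. Hence, with $\vol(K_n)=1$,
\begin{equation}\label{eq:TO}
\TO_\delta(\phi_p)=\sum_{y\in J_b(\Q_p)\backslash Y(b,\gamma_0)}\vol\bigl(J_b(\Q_p)_y\bigr)^{-1}.
\end{equation}

Next we define $\beta_v\in\pi_1(I_0)_{\Gamma_v}$ by
\[
\beta_v=\kappa_{I_0}(a_v)\quad(v\ne p,\infty),\qquad\beta_p=\kappa_{I_0}(b),\qquad\beta_\infty=-\mu_0 ,
\]
where $\mu_0$ belongs to an elliptic maximal torus of $I_{0,\R}$. By (C4) and Lemma \ref{lem:infty} with $g=1$, the class $\beta_\infty$ does not depend on any choice. By (C1), the $\beta_v$ determine $\fc$.

Since $\pi_1(I_0)\to\pi_1(G)$ is onto, the $\beta_v$ have lifts $\tilde\beta_v\in\pi_1(I_0)$, almost all zero, whose images in $\pi_1(G)$ are $0$, $\mu^\natural$, $-\mu^\natural$ in the three cases. We call these \emph{normalized lifts}. Put
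\[
R=\ker[\pi_1(I_0)\to\pi_1(G)],\qquad R_v=\ker[R\to\pi_1(I_0)_{\Gamma_v}].
\]
Then $\tilde\beta_v$ is unique modulo $R_v$, and $R_v$ is the annihilator of $Z(\hat I_0)^{\Gamma_v}Z(\hat G)$. So $R/\sum_vR_v$ is the character group of Kottwitz's finite group
\[
\fK(I_0/\Q)=\Bigl(\bigcap_vZ(\hat I_0)^{\Gamma_v}Z(\hat G)\Bigr)\Big/Z(\hat G).
\]
The \emph{Kottwitz invariant} $\alpha(\fc)$ is the class of $\sum_v\tilde\beta_v$ in this character group \cite[\S2]{Kot90}. Thus
\begin{equation}\label{eq:alpha}
\alpha(\fc)=0\iff\text{there are normalized lifts with }\textstyle\sum_v\tilde\beta_v=0 .
\end{equation}

Let $d(\gamma_0;\gamma,\delta)$ be the number of parameters with $\alpha(\fc)=0$ which define a given triple. It is finite, because $G_{\gamma_0}(\Q_v)\to\pi_0(G_{\gamma_0})(\Q_v)$ is onto for almost all $v$. The triple has \emph{trivial Kottwitz invariant} if $d\neq0$.

Let $I_0(\infty)$ be the inner form of $I_{0,\R}$ which is compact modulo its centre. Orbital integrals are taken modulo connected centralizers, with $\vol(K^p)=1$. We give $G_\gamma^\circ(\A_f^p)$, $G^\circ_{\delta\sigma}(\Q_p)$ and $I_0(\infty)(\R)$ the transfers of measures on $I_0$ whose product induces the Tamagawa measure on $A_G(\R)^\circ\backslash I_0(\A)$. Put
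\[
k(\gamma_0)=\bigl|\ker[\ker^1(\Q,I_0)\to\ker^1(\Q,G)]\bigr|,\qquad \mathrm v(\gamma_0)=\vol\bigl(A_G(\R)^\circ\backslash I_0(\infty)(\R)\bigr),
\]
and, with $\tau(I_0)$ the Tamagawa number,
\begin{equation}\label{eq:c}
c(\gamma_0;\gamma,\delta)=\frac{d(\gamma_0;\gamma,\delta)\,k(\gamma_0)\,\tau(I_0)}{|\pi_0(G_{\gamma_0})(\Q)|\;\mathrm v(\gamma_0)} .
\end{equation}

\begin{rem}
This is the constant of \cite[\S6.2]{Lee}. Indeed, write $G_{\gamma,\delta}$ for the family of groups $G_{\gamma_v}$ and $G_{\delta\sigma}$. By twisting, the parameters defining the same triple as $\fc$ are obtained by adding to $(\beta_v)_{v\ne\infty}$ an element of $\ker[H^1(\A_f,G^\circ_{\gamma,\delta})\to H^1(\A_f,G_{\gamma,\delta})]$. The invariant is unchanged exactly when this element comes from a class in $H^1(\Q,I_0)$ which is trivial at $\infty$ and in $H^1(\Q,G)$ \cite[\S1.8]{Lab99}. So $d$ is the order of Lee's set $\mathfrak D(\gamma_0;\gamma,\delta)$, and $d\cdot k(\gamma_0)$ is his $i(\gamma_0;\gamma,\delta)$. If $G^{\der}$ is simply connected, then $d\le1$ and we recover \cite[(3.1)]{Kot90}.
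\end{rem}

\subsection{Isogeny classes and special points}\label{sec:inputs}

Let $\sS_{K^p}$ be the integral canonical model \cite{Kis10,KMP16}, and $\sS=\varprojlim\sS_{K^p}$. A point $x\in\sS(\Fpb)$ gives an abelian variety $A_x$. For $v\ne p,\infty$, let $V_v(x)$ be its rational Tate module. Let $V_p(x)$ be the dual of its rational crystalline $H^1$, with Frobenius $\varphi$. These spaces carry tensors $s_{\alpha,v,x}$ \cite[\S1.3]{Kis17}. The isomorphisms $V\otimes k_v\to V_v(x)$ which preserve the tensors form a trivial right $G$-torsor $P_{x,v}$ over $k_v$. We let $\varphi$ act on $P_{x,p}(L)$ by $\eta\mapsto\varphi\eta\sigma^{-1}$. Let $X^p(x)$ be the $G(\A_f^p)$-torsor of tensor-preserving trivializations of the prime-to-$p$ rational Tate module, and put
\[
X_p(x)=\{\eta\in P_{x,p}(L):\eta^{-1}\varphi\eta\in\breve K\mu_X(p)\breve K\sigma\}/\breve K .
\]

Let $I(x,x')$ be the $\Q$-scheme whose points in a $\Q$-algebra $B$ are the invertible elements of $\Hom(A_x,A_{x'})\otimes B$ preserving all the tensors. Its $\Q$-points are called \emph{isogenies}. Put $I_x=I(x,x)$. This group preserves a polarization up to scalars, so $I_x(\R)$ is compact modulo scalars.

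A \emph{special datum} $(T,\mu,i)$ consists of a $\Q$-torus $T$, a cocharacter $\mu$, and an embedding $i:T\to G$ onto a maximal torus, such that $i\circ\mu=\mu_h$ for some $h\in X$. The point $[h,1]$ then corresponds to a CM abelian variety with first homology $(V,h)$, and it reduces to a point $x_i\in\sS(\Fpb)$.

We quote the following four facts. They are also the geometric input of \cite{Lee}.

\begin{itemize}
\item[(G1)] \emph{Isogeny classes} \cite[1.4.13, 1.4.15, 2.1.3]{Kis17}. The set of points isogenous to $x$ is in $G(\A_f^p)$-equivariant bijection with $I_x(\Q)\backslash X_p(x)\times X^p(x)$. The Frobenius $\Phi$ acts as $\varphi^r$ on $X_p(x)$.

\item[(G2)] \emph{Tate's theorem} \cite[2.3.2]{Kis17}. Let $\pi\in I_x(\Q)$ be the Frobenius endomorphism over a finite field of sufficiently divisible degree. For each finite $v$ and each $\eta\in P_{x,v}(\bar k_v)$, the map $\Int(\eta)$ is an isomorphism from the centralizer of $\eta^{-1}\pi\eta$ in $G_{\bar k_v}$ onto $I_{x,\bar k_v}$.

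\item[(G3)] \emph{Reduction of special points} (\cite[\S1.3]{Kis17}, \cite[\S\S12--13]{Kot92}). Reduction turns morphisms $(V,h)\to(V,h')$ of CM Hodge structures into elements of $\Hom(A_{x_i},A_{x_{i'}})\otimes\Q$, linearly and functorially. The comparison isomorphisms $V\otimes\Q_v\simeq V_v(x_i)$ and $V\otimes B_{\mathrm{cris}}\simeq V_p(x_i)\otimes_LB_{\mathrm{cris}}$ respect these maps and the tensors. In particular $i$ gives an embedding $j_i:T\to I_{x_i}$. For each finite $v$ there is $\eta_v^0\in P_{x_i,v}(k_v)$ with $j_i=\Int(\eta_v^0)\circ i$. At $p$ we have $(\eta_p^0)^{-1}\varphi\eta_p^0=i(b^0)\sigma$ with $\kappa_T(b^0)=\mu$; this is the Shimura--Taniyama formula.

\item[(G4)] \emph{CM lifting} \cite[2.2.2, 2.2.3, 2.2.5]{Kis17}. Let $j:T\to I_x$ be an embedding onto a maximal torus. There is $\mu\in X_*(T)$ such that $j\circ\mu$ corresponds under $P_{x,p}(\bar L)$ to a member of $\{\mu_X\}$, and its $\Gamma_p$-average is the slope cocharacter of $V_p(x)$. For every such $\mu$, there are a special datum $(T,\mu,i)$ and an isogeny $x_i\to x$ carrying $j_i$ to $j$.
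\end{itemize}

Kisin writes $\sigma(\mu_X)$ for $\mu_X$ in the definition of $X_p(x)$; the map $\varphi$ identifies the two sets. His results are stated for $p>2$. For the extension of these geometric facts to $p=2$, which rests on \cite{KMP16}, see \cite[Part 2]{KSZ}. None of our arguments depends on the parity of $p$.

\subsection{Frobenius pairs and markings}

We now attach parameters to abelian varieties.

\begin{defn}
A \emph{Frobenius pair} of level $n$ is a pair $(x,\epsilon)$, with $x\in\sS(\Fpb)$ and $\epsilon\in I_x(\Q)$, such that $\epsilon^{-1}\varphi^n$ fixes a point of $P_{x,p}(L)$. We write $I_{x,\epsilon}$ for the centralizer of $\epsilon$ in $I_x$.
\end{defn}

By Lang's theorem for $\breve K$, it is enough that $\epsilon^{-1}\varphi^n$ fix a point of $P_{x,p}(L)/\breve K$.

\begin{lem}\label{lem:tate}
Let $(x,\epsilon)$ be a Frobenius pair, $v$ a finite place, and $\eta\in P_{x,v}(\bar k_v)$. Then $\Int(\eta)$ identifies the centralizer of $\eta^{-1}\epsilon\eta$ in $G_{\bar k_v}$ with $(I_{x,\epsilon})_{\bar k_v}$.
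\end{lem}

\begin{proof}
By (G2), it suffices to show that a power of the Frobenius endomorphism lies in $\Q[\epsilon]$. Let $\pi$ be the Frobenius over a field $\mathbb F_{p^{nN}}$ over which $A_x$ and $\epsilon$ are defined. The commuting operators $\pi\varphi^{nN}$ and $\epsilon^{-N}\varphi^{nN}$ each stabilize a lattice in $V_p(x)$. So their quotient $u=\pi\epsilon^N$ generates a bounded group. The characteristic polynomial of $u$ is rational, so its roots are units at all places above $p$.

The algebra $\Q[\epsilon,\pi]$ is commutative and semisimple. Let $\rho,\rho'$ be homomorphisms from it to $\Qb$ which agree on $\epsilon$. Then $\rho(\pi)/\rho'(\pi)=\rho(u)/\rho'(u)$ is a unit above $p$. As a quotient of Weil numbers of the same weight, it has absolute value $1$ at all other places too. So it is a root of unity. Hence, for a suitable $e\geq1$, the value $\rho(\pi^e)$ depends only on $\rho(\epsilon)$. This means that $\pi^e\in\Q[\epsilon]$.
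\end{proof}

\begin{defn}
Let $(x,\epsilon)$ be a Frobenius pair and $I=I^\circ_{x,\epsilon}$. A \emph{$\gamma_0$-marking} is an $I_0(\Qb)$-conjugacy class $\Psi$ of isomorphisms $I_{0,\Qb}\to I_{\Qb}$ such that:
\begin{itemize}
\item[(i)] $\Psi$ is stable under $\Gamma$;
\item[(ii)] for each finite $v$, the members of $\Psi$ have the form $\Int(\eta)|_{I_0}$, with $\eta\in P_{x,v}(\bar k_v)$ and $\eta\gamma_0\eta^{-1}=\epsilon$.
\end{itemize}
We call $z=(x,\epsilon,\Psi)$ a \emph{marked pair}.
\end{defn}

Since $I_0$ contains a maximal torus of $G$,
\begin{equation}\label{eq:inner}
\text{an element of }G_{\gamma_0}\text{ which induces an inner automorphism of }I_0\text{ lies in }I_0 .
\end{equation}
For marked pairs $z,z'$, let $\Isom(z,z')\subset I(x,x')$ be the $\Q$-subscheme of elements carrying $(\epsilon,\Psi)$ to $(\epsilon',\Psi')$. By (\ref{eq:inner}) and Lemma \ref{lem:tate}, it is empty or a right $I$-torsor. The pairs are \emph{isomorphic} if it has a $\Q$-point.

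Let $Q_v\subset P_{x,v}$ be the $I_0$-orbit of an element $\eta$ as in (ii). By (\ref{eq:inner}), it consists of all trivializations which carry $\gamma_0$ to $\epsilon$ and induce $\Psi$ up to inner automorphisms. So by (i) it is defined over $k_v$. Moreover $Q_p$ is stable under $\varphi$, because conjugation by $\varphi$ acts on $I(L)$ as $\sigma$. For $v\ne p$, let $a_v\in H^1(\Q_v,I_0)$ be the class of $Q_v$. At $p$, Steinberg's theorem gives a point $\eta\in Q_p(L)$, and $\eta^{-1}\varphi\eta=b\sigma$ with $b\in I_0(L)$. We put
\[
\fc(z)=\bigl((a_v)_v,[b]\bigr).
\]
The element $b$ satisfies (\ref{eq:norm}), so it is basic, and $X(b)\simeq X_p(x)$ is nonempty. The group $I_{\Q_v}$ is the automorphism group of $Q_v$, or of $(Q_p,\varphi)$ when $v=p$. Thus it is $G^\circ_{\gamma_v}$ or $J_b$ respectively.

\section{Every marked pair is special}

\subsection{Special marked pairs}

Let $\gamma_0$ be $\R$-elliptic. Fix a maximal torus $T\subset I_0$ which is elliptic at $\infty$, and a cocharacter $\mu\in X_*(T)\cap\{\mu_X\}$. Let $\cE(T,\mu)$ be the set of $\Q$-embeddings $i=\Int(g)|_T:T\to G$, with $g\in G(\Qb)$, for which $(T,\mu,i)$ is a special datum. For such an $i$, let $t(i)\in H^1(\Q,T)$ be the class of $\tau\mapsto g^{-1}\tau(g)$, and put $\epsilon_i=j_i(\gamma_0)\in I_{x_i}(\Q)$.

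\begin{prop}\label{prop:special}
\begin{itemize}
\item[(1)] A class $t\in H^1(\Q,T)$ equals $t(i)$ for some $i\in\cE(T,\mu)$ if and only if it comes from $H^1(\Q,T_G)$ and $t_\infty=\mu-\mu_0$.
\item[(2)] Let $i\in\cE(T,\mu)$ and $t=t(i)$. Define $[b_i]\in B(T)$ by $\kappa_T(b_i)=\mu+t_p$. Then $(x_i,\epsilon_i)$ is a Frobenius pair if and only if $b_i$ satisfies (\ref{eq:norm}).
\item[(3)] In that case there is a unique $\gamma_0$-marking $\Psi_i$ which contains an extension of $j_i$. For $z_i=(x_i,\epsilon_i,\Psi_i)$, the invariant $\fc(z_i)$ is the image of $((t_v)_{v\neq p,\infty},[b_i])$ under $T\subset I_0$. It is a Kottwitz parameter, and $\alpha(\fc(z_i))=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) By (C3), $t$ comes from $T_G$ exactly when it is trivial in $H^1_{\ab}(\Q,G)$. So the conditions are necessary, by Lemma \ref{lem:infty}. Conversely, they imply that $t$ is trivial in $H^1(\R,G)$, hence in $H^1(\Q,G)$ by (C3). Write $t_\tau=g^{-1}\tau(g)$. Then $\Int(g)|_T$ is defined over $\Q$, and it lies in $\cE(T,\mu)$ by Lemma \ref{lem:infty}.

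(2) With $\eta_v^0$ as in (G3), the trivializations $\eta$ satisfying $\Int(\eta)|_T=j_i$ form the $T$-torsor $\eta_v^0gT$. They carry $\gamma_0$ to $\epsilon_i$. For $v\ne p$, this torsor has class $t_v$. At $p$, choose an $L$-point $g_p$ of $gT$ by Steinberg's theorem, and put $\eta=\eta_p^0g_p$. Then
\[
\eta^{-1}\varphi\eta=g_p^{-1}\,i(b^0)\,\sigma(g_p)\,\sigma=b^0\cdot g_p^{-1}\sigma(g_p)\cdot\sigma ,
\]
and $\kappa_T\bigl(b^0g_p^{-1}\sigma(g_p)\bigr)=\mu+t_p$. This proves (2).

(3) Put $I=I^\circ_{x_i,\epsilon_i}$. By Lemma \ref{lem:tate}, each $\eta$ as above gives an isomorphism $\Int(\eta):I_0\to I$ over $\bar k_v$ which extends $j_i$. So $j_i$ is an isomorphism of root data, and it extends to an isomorphism $\psi:I_{0,\Qb}\to I_{\Qb}$. Over an algebraically closed field, any two extensions of $j_i$ differ by conjugation by an element of $T$. Applied to the Galois conjugates of $\psi$ and to the maps $\Int(\eta)$, this shows that the class $\Psi_i$ of $\psi$ is a marking and is unique. It also shows that $Q_v\supset\eta_v^0gT$, which gives the formula for $\fc(z_i)$. This is a parameter, because $t$ is a global class which is trivial in $H^1(\Q,G)$.

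By (1) and (C2), the $t_v$ have representatives $\lambda_v\in X_*(T_G)$, almost all zero, with $\sum\lambda_v=0$. The cocharacters
\begin{equation}\label{eq:lifts}
\lambda_v\quad(v\ne p,\infty),\qquad\lambda_p+\mu,\qquad\lambda_\infty-\mu
\end{equation}
map to normalized lifts of the $\beta_v$, and their sum is zero. Hence $\alpha(\fc(z_i))=0$.
\end{proof}

\subsection{Lifting a marked pair with a prescribed torus}

We first check that markings exist, and count them.

\begin{lem}\label{lem:markings}
A Frobenius pair has a $\gamma_0$-marking for exactly one $\gamma_0\in\Sigma$. The number of its $\gamma_0$-markings is $|\pi_0(G_{\gamma_0})(\Q)|$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tate}, a maximal $\Q$-torus $T$ of $I=I^\circ_{x,\epsilon}$ contains $\epsilon$ and is maximal in $I_x$. Apply (G4) to $T$, and identify $T$ with $i(T)\subset G$. Proposition \ref{prop:special} then gives a $\gamma_0'$-marking $\Psi'$, where $\gamma_0'=i(\epsilon)$ is $\R$-elliptic.

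For $\gamma_0\in\Sigma$, consider the finite $\Q$-scheme $D=\{g\in G:g\gamma_0g^{-1}=\gamma_0'\}/I_0$. The map $g\mapsto\Psi'\circ\Int(g)$ sends $D(\Qb)$ to conjugacy classes of isomorphisms $I_{0,\Qb}\to I_{\Qb}$. It is $\Gamma$-equivariant, and injective by (\ref{eq:inner}). Every class in its image satisfies (ii): replace a trivialization $\eta'$ for $\Psi'$ by $\eta'g$. Conversely, a class which satisfies (ii) with $\eta$ at one place $v$ is the image of $\eta'^{-1}\eta\in D(\bar k_v)=D(\Qb)$. So the $\gamma_0$-markings correspond to $D(\Q)$. This set is nonempty exactly when $\gamma_0$ and $\gamma_0'$ are stably conjugate, and it is then a torsor under $\pi_0(G_{\gamma_0})(\Q)$.
\end{proof}

A marking $\Psi$ has a class $[\Psi]\in H^1(\Q,I_0^{\ad})$, represented by $\psi^{-1}\circ{}^\tau\psi$ for $\psi\in\Psi$. At $v\ne p,\infty$, it is the image of $a_v$.

\begin{thm}\label{thm:special}
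Let $z=(x,\epsilon,\Psi)$ be a $\gamma_0$-marked pair, with $\fc(z)=((a_v),[b])$. Let $T\subset I_0$ be a maximal torus which is elliptic at $p$, at $\infty$, and wherever $[\Psi]$ is nontrivial. Let $\mu\in X_*(T)\cap\{\mu_X\}$ have $\Gamma_p$-average $\nu_b$. Then $z\simeq z_i$ for some $i\in\cE(T,\mu)$.

Such $T$ and $\mu$ exist. Consequently $\fc(z)$ is a Kottwitz parameter with trivial invariant.
\end{thm}

\begin{proof}
By (C4), the class $[\Psi]$ comes from $T/Z(I_0)$ at every place. By Lemma \ref{lem:lift} it does so globally. So there is $\psi\in\Psi$ whose restriction $j$ to $T$ is defined over $\Q$. Since $j=\Int(\eta)|_T$ for some $\eta\in Q_p(\bar L)$, and $\nu_b$ is central in $I_0$, the cocharacter $\mu$ satisfies the conditions of (G4). After an isogeny we may therefore assume that $x=x_i$ and $j=j_i$, for a special datum $(T,\mu,i)$.

At a finite place $v$ we have $\Int(\eta_v^0)\circ i=j=\Int(\eta)|_T$ for some $\eta\in Q_v(\bar k_v)$. So $i$ is conjugate to the inclusion of $T$ over $\bar k_v$, hence over $\Qb$. Thus $i\in\cE(T,\mu)$. Finally $\epsilon=\psi(\gamma_0)=\epsilon_i$, and $\Psi=\Psi_i$ because $\psi$ extends $j_i$.

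The torus $T$ exists by (C3) and (C4), and $\mu$ exists by Lemma \ref{lem:p}. The last claim follows from Proposition \ref{prop:special}(3).
\end{proof}

\section{Proof of the Kottwitz formula}

\subsection{Criterion for a parameter to come from a marked pair}

We have seen that the parameter of a marked pair satisfies $\alpha(\fc)=0$ and $X(b)\ne\emptyset$. Here is the converse.

\begin{thm}\label{thm:effective}
Let $\fc=((a_v),[b])$ be a Kottwitz parameter for $\gamma_0$, with $\alpha(\fc)=0$ and $X(b)\ne\emptyset$. Then there are exactly $k(\gamma_0)$ isomorphism classes of $\gamma_0$-marked pairs $z$ with $\fc(z)=\fc$.
\end{thm}

\begin{proof}
By (\ref{eq:alpha}), choose normalized lifts with $\sum\tilde\beta_v=0$. Let $S$ be a finite set of places containing $p$, $\infty$, and all $v$ with $\tilde\beta_v\ne0$. Choose a maximal torus $T\subset I_0$ which is elliptic at the places of $S$, and choose $\mu$ by Lemma \ref{lem:p}. By Theorem \ref{thm:special}, every marked pair with parameter $\fc$ is isomorphic to some $z_i$ with $i\in\cE(T,\mu)$.

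\emph{Existence.} Choose $\lambda_v\in X_*(T)$, zero outside $S$, such that the cocharacters (\ref{eq:lifts}) map to the $\tilde\beta_v$. The lifts being normalized, all $\lambda_v$ lie in $X_*(T_G)$. We are free to change $\lambda_\infty$ and $\lambda_p$ by elements of $X_*(T_{I_0})$. Since $\lambda_\infty-\mu$ and $-\mu_0$ agree in $\pi_1(I_0)_{\Gamma_\infty}$, we can arrange that they agree in $X_*(T)_{\Gamma_\infty}$. Since $\sum\lambda_v$ maps to $\sum\tilde\beta_v=0$, we can then change $\lambda_p$ so that $\sum\lambda_v=0$.

Each $\lambda_v$ has $\Gamma_v$-average zero. At $\infty$ this holds because $T_G$ is anisotropic. At a finite $v\in S$, ellipticity makes $X_*(T)_\Q^{\Gamma_v}\to\pi_1(I_0)_\Q$ injective. The image of the average of $\lambda_v$ is zero: for $v\ne p$ because $\beta_v$ is torsion, and for $v=p$ because $\beta_p$ and $\mu$ both have average $\nu_b$.

By (C2), the $\lambda_v$ come from a class in $H^1(\Q,T_G)$. By Proposition \ref{prop:special}(1), its image in $H^1(\Q,T)$ is $t(i)$ for some $i\in\cE(T,\mu)$. The element $b_i$ has Newton cocharacter $\nu_b$, so it is basic in $I_0$, and $\kappa_{I_0}(b_i)=\beta_p$. Hence $[b_i]=[b]$ in $B(I_0)$. In particular $b_i$ satisfies (\ref{eq:norm}), so $z_i$ is defined. By (C1), $t(i)_v$ maps to $a_v$ for $v\ne p,\infty$. Thus $\fc(z_i)=\fc$.

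\emph{Counting.} Fix this $i$, and regard $T$ as a maximal torus of $I=I^\circ_{x_i,\epsilon_i}$ through $j_i$. As $i'$ runs over $\cE(T,\mu)$, the difference $u=t(i')-t(i)$ runs over
\[
\mathcal U=\ker\bigl[H^1(\Q,T)\to H^1(\R,T)\times H^1_{\ab}(\Q,G)\bigr],
\]
by Proposition \ref{prop:special}(1). As in the last paragraph, $z_{i'}$ is defined and has parameter $\fc$ if and only if $u_v$ vanishes in $\pi_1(I_0)_{\Gamma_v}=\pi_1(I)_{\Gamma_v}$ for all finite $v$. By (C1), this says that the image of $u$ in $H^1(\Q,I)$ lies in $\ker^1(\Q,I)$.

We claim that this image is the class of $\Isom(z_i,z_{i'})$. Write $i=\Int(g)|_T$ and $i'=\Int(g')|_T$. The elements $f\in G$ with $\Int(f)\circ i=i'$ form the $T$-torsor $g'Tg^{-1}$, whose class is $u$. This torsor is a subscheme of the $\Q$-vector space of $T$-equivariant maps $(V,i)\to(V,i')$. Such maps are morphisms of Hodge structures, since the two Hodge cocharacters are $i\circ\mu$ and $i'\circ\mu$. Elements of $G$ fix the tensors. So by (G3), reduction gives a $T$-equivariant $\Q$-morphism $g'Tg^{-1}\to I(x_i,x_{i'})$. Its image carries $j_i$ to $j_{i'}$, hence $(\epsilon_i,\Psi_i)$ to $(\epsilon_{i'},\Psi_{i'})$. This proves the claim.

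By composition, $\Isom(z_{i'},z_{i''})$ is the scheme of isomorphisms from the $I$-torsor $\Isom(z_i,z_{i'})$ to the $I$-torsor $\Isom(z_i,z_{i''})$. So the isomorphism classes to be counted correspond to the elements of $\ker^1(\Q,I)$ which come from $\mathcal U$. By Lemma \ref{lem:lift}, every element of $\ker^1(\Q,I)$ comes from a class $u\in H^1(\Q,T)$ with $u_\infty=0$. The image of $u$ in $H^1_{\ab}(\Q,G)$ is the image of that element under
\[
\ker^1(\Q,I)\simeq\ker^1_{\ab}(\Q,I_0)\longrightarrow\ker^1_{\ab}(\Q,G).
\]
We are therefore counting the kernel of this map. By (C3), its order is $k(\gamma_0)$.
\end{proof}

\subsection{Fixed points of a Frobenius--Hecke correspondence}

It remains to add up the contributions of the marked pairs.

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume that $f^p$ is the characteristic function of $K^pg^{-1}K^p$. Put $K^p_g=K^p\cap gK^pg^{-1}$. The cohomology can be computed on the special fibre \cite[Cor.~4.6]{LanS18}. There $\mathrm{Lef}(m,f^p)$ is the sum of the traces on the stalks over the finitely many fixed points of
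\[
\sS_{K^p}\xleftarrow{\ \cdot g\ }\sS_{K^p_g}\xrightarrow{\ \Phi^m\ }\sS_{K^p}.
\]
For large $m$ this is Deligne's conjecture \cite{Fuj97,Var07}. For all $m\geq1$, it is Grothendieck's formula if $g=1$, and the Lefschetz--Verdier formula if $G^{\ad}$ is anisotropic, since $\sS_{K^p}$ is then proper \cite[Cor.~4.1.7]{MP19}.

The group $I_x(\Q)$ acts freely on $X_p(x)\times X^p(x)/K^p$, because the stabilizers are finite and $K^p$ is neat. By (G1), a point $(y_p,y^p)$ of $X_p(x)\times X^p(x)/K^p_g$ gives a fixed point exactly when there is $\epsilon\in I_x(\Q)$, necessarily unique, with
\[
\varphi^ny_p=\epsilon y_p,\qquad (y^p)^{-1}\epsilon y^p\in K^pg^{-1}.
\]
Then $(x,\epsilon)$ is a Frobenius pair. The trace on the stalk is that of $\xi$ at the $\ell$-component of $(y^p)^{-1}\epsilon y^p$ \cite[\S16]{Kot92}. Passing from $y^pK^p_g$ to $y^pK^p$ identifies the solutions for a given $\epsilon$ with
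\[
Y(x,\epsilon)=\{y_p\in X_p(x):\varphi^ny_p=\epsilon y_p\}\times\{y^p\in X^p(x)/K^p:(y^p)^{-1}\epsilon y^p\in K^pg^{-1}K^p\}.
\]
So the fixed points are the isomorphism classes of triples $(x,\epsilon,y)$ with $y\in Y(x,\epsilon)$, and these triples have no nontrivial automorphisms. By Lemma \ref{lem:markings},
\begin{equation}\label{eq:sum}
\mathrm{Lef}(m,f^p)=\sum_{\gamma_0\in\Sigma}\frac{\tr\xi(\gamma_0)}{|\pi_0(G_{\gamma_0})(\Q)|}\sum_z\bigl|I(\Q)\backslash Y(x,\epsilon)\bigr| .
\end{equation}
Here $z=(x,\epsilon,\Psi)$ runs over the isomorphism classes of $\gamma_0$-marked pairs, and $I=I^\circ_{x,\epsilon}$ is the automorphism group of $z$.

Let $(\gamma_0;\gamma,\delta)$ be the triple of $\fc(z)$. The group $I(\A_f)=J_b(\Q_p)\times G^\circ_\gamma(\A_f^p)$ acts on $Y(x,\epsilon)$ with compact open stabilizers, and $I(\Q)$ acts freely. Using (\ref{eq:TO}), we get
\begin{align*}
\bigl|I(\Q)\backslash Y(x,\epsilon)\bigr|&=\vol\bigl(I(\Q)\backslash I(\A_f)\bigr)\sum_{y\in I(\A_f)\backslash Y(x,\epsilon)}\vol\bigl(I(\A_f)_y\bigr)^{-1}\\
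&=\frac{\tau(I_0)}{\mathrm v(\gamma_0)}\,\Or_\gamma(f^p)\,\TO_\delta(\phi_p).
\end{align*}
In the second line we used $I_\R\simeq I_0(\infty)$ and $\tau(I)=\tau(I_0)$ \cite{Kot88}.

By Theorem \ref{thm:special}, only parameters with $\alpha(\fc)=0$ occur in (\ref{eq:sum}). By Theorem \ref{thm:effective}, each of them occurs $k(\gamma_0)$ times, unless $X(b)=\emptyset$. In that case $\TO_\delta(\phi_p)=0$ by (\ref{eq:TO}). Therefore
\begin{equation}\label{eq:refined}
\mathrm{Lef}(m,f^p)=\sum_{\gamma_0\in\Sigma}\frac{k(\gamma_0)\,\tau(I_0)\,\tr\xi(\gamma_0)}{|\pi_0(G_{\gamma_0})(\Q)|\;\mathrm v(\gamma_0)}\sum_{\fc:\ \alpha(\fc)=0}\Or_\gamma(f^p)\,\TO_\delta(\phi_p).
\end{equation}
Collecting the parameters which define the same triple gives the theorem, with the constant (\ref{eq:c}).
\end{proof}

\section{Stabilization}\label{sec:stab}

Formula (\ref{eq:refined}) is already indexed in the way that stabilization requires. We reduce the local part of the stabilization to Kottwitz's results for simply connected derived groups, and finish with a counting lemma of Labesse.

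\subsection{Endoscopic transfer}

Let $\gamma_0\in\Sigma$, and let $s\in\bigcap_vZ(\hat I_0)^{\Gamma_v}Z(\hat G)$ have image $\varkappa\in\fK(I_0/\Q)$. Write $e(\cdot)$ for the Kottwitz sign \cite{Kot83}, and put
\begin{align*}
N^p(\gamma_0,s)&=\sum_{(a_v)}\Bigl(\prod_{v\ne p,\infty}\langle\tilde\beta_v,s\rangle\,e(G^\circ_{\gamma_v})\Bigr)\Or_\gamma(f^p),\\
N_p(\gamma_0,s)&=\sum_{[b]}\langle\tilde\beta_p,s\rangle\,e(J_b)\,\TO_\delta(\phi_p),\\
N_\infty(\gamma_0,s)&=\langle\tilde\beta_\infty,s\rangle\,e(I_0(\infty))\,\tr\xi(\gamma_0)\,\mathrm v(\gamma_0)^{-1}.
\end{align*}
The sums run over the components of all Kottwitz parameters, whatever their invariant. If $\TO_\delta(\phi_p)$ is read as in (\ref{eq:TO}), then $[b]$ may run over all basic classes with $\kappa_G(b)=\mu^\natural$, since $Y(b,\gamma_0)\neq\emptyset$ implies (\ref{eq:norm}). Each factor makes sense for local elements $\gamma_0$. The product depends only on $\varkappa$, and we call it $N(\gamma_0,\varkappa)$.

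Choose a $z$-extension $1\to Z_1\to G_1\to G\to1$ which is unramified at $p$, and a hyperspecial subgroup above $K_p$. As $X_*(Z_1)$ is a permutation module, $H^1(E,X_*(Z_1))=0$. So $\{\mu_X\}$ lifts to a class $\{\mu_1\}$ defined over $E$, which determines a lift of $X$. We pull $\xi$ back to $G_1$, and choose $f_1^p\in C_c^\infty(G_1(\A_f^p))$ whose integral along $Z_1(\A_f^p)$ is $f^p$. Measures on extensions by $Z_1$ are obtained from a fixed measure on $Z_1(\A)$, with $\vol Z_1(\Z_p)=1$. These data define factors $N_1^p$, $N_{1,p}$, $N_{1,\infty}$ for $G_1$. In the last one, $A_G$ is replaced by the maximal $\R$-split central torus $A_1$.

An elliptic endoscopic datum $\underline H$ of $G$, with group $H$ and element $s$, gives one of $G_1$ whose group $H_1$ is a central extension of $H$ by $Z_1$. We use transfer factors with the conventions of \cite[\S7]{Kot90}, normalized so that their product is $1$ on matching rational elements. There is a character $\omega$ of $Z_1(\A)/Z_1(\Q)$ with $\Delta(zy,z\gamma_1)=\omega(z)^{-1}\Delta(y,\gamma_1)$ \cite[\S4.4]{LS87}. We quote the following local result for $G_1$.

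\begin{itemize}
\item[(T)] \cite[(7.1)--(7.4)]{Kot90} There are smooth functions $h^p$, $h_p$, $h_\infty$ on $H_1(\A_f^p)$, $H_1(\Q_p)$, $H_1(\R)$ as follows. The first two have compact support. The third transforms by a character under $A_1(\R)^\circ$ and has compact support modulo the centre. Let $y$ be a $(G_1,H_1)$-regular semisimple element of one of the three groups. If $y$ is an image of an element $\gamma_1$ of $G_1$, elliptic in the real case, then the stable orbital integral at $y$ is $\Delta(y,\gamma_1)$ times $N_1^p(\gamma_1,s)$, $N_{1,p}(\gamma_1,s)$ or $N_{1,\infty}(\gamma_1,s)$ respectively. Otherwise it is zero.
\end{itemize}

The transfer conjectures and fundamental lemmas assumed in \cite{Kot90} are now theorems \cite{Ngo10,Wal97,Wal08}; see also \cite[\S2.4]{LS90} and Kottwitz's appendix to \cite{Mor10}. Moreover $\SO_y(h_\infty)=0$ if $y$ is semisimple but not $(G_1,H_1)$-regular \cite[\S3.3, Rem.~6.2.2]{Mor10}.

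If a $(G,H)$-regular element $\gamma_H\in H(\Q)$ is an image of $\gamma_0\in G(\Q)$, then $s$ defines an element $\varkappa\in\fK(I_0/\Q)$. We write $(\underline H,\gamma_H)\to(\gamma_0,\varkappa)$.

\begin{prop}\label{prop:transfer}
There is a smooth function $f^{H_1}$ on $H_1(\A)$, transforming by $\omega^{-1}$ under $Z_1(\A)$ and compactly supported modulo the centre, with the following property. Let $y\in H_1(\Q)$ be semisimple, with image $\gamma_H\in H(\Q)$. If $(\underline H,\gamma_H)\to(\gamma_0,\varkappa)$ with $\gamma_0\in\Sigma$, then $\SO_y(f^{H_1})=N(\gamma_0,\varkappa)$. If there is no such $(\gamma_0,\varkappa)$, then $\SO_y(f^{H_1})=0$.
\end{prop}

\begin{proof}
Let $\gamma_1\in G_1(\Q)$ lift $\gamma_0$. Its centralizer $I_1$ is the preimage of $I_0$. We claim that
\begin{equation}\label{eq:descent}
\int_{Z_1(\A_f^p)}N_1^p(z\gamma_1,s)\,dz=N^p(\gamma_0,s),\qquad\int_{Z_1(\Q_p)}N_{1,p}(z\gamma_1,s)\,dz=N_p(\gamma_0,s).
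\end{equation}
The group $X_*(Z_1)_{\Gamma_v}$ is torsion free. So it is the kernel of both surjections $\pi_1(I_1)_{\Gamma_v}\to\pi_1(I_0)_{\Gamma_v}$ and $\pi_1(G_1)_{\Gamma_v}\to\pi_1(G)_{\Gamma_v}$. By (C1), projection therefore matches the index sets of the sums for $G_1$ and $G$. It preserves the signs and the pairings with $s$. The first identity follows at once, since $Z_1$ has trivial $H^1$.

For the second, let $b_1$ lift $b$, and put $\Lambda=X_*(Z_1)^\sigma=Z_1(\Q_p)/Z_1(\Z_p)$. A lift of a point of $X(b)$ has relative position $\mu_1+\zeta$ for $b_1\sigma$, with $\zeta\in X_*(Z_1)$. As $\kappa_{G_1}(b_1)=\mu_1^\natural$, we have $\zeta\in(\sigma-1)X_*(Z_1)$. Multiplying the lift by $\zeta'(p)$ adds $(\sigma-1)\zeta'$ to $\zeta$. Hence $X(b_1)\to X(b)$ is a $\Lambda$-torsor. The preimage of $Y(b,\gamma_0)$ is $\bigsqcup_{z\in\Lambda}Y(b_1,z\gamma_1)$. The map $J_{b_1}(\Q_p)\to J_b(\Q_p)$ is onto, with kernel $Z_1(\Q_p)$. So the orbits correspond, and each stabilizer upstairs is an extension of the one downstairs by $Z_1(\Z_p)$. By (\ref{eq:TO}), this proves (\ref{eq:descent}).

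Define the finite part of $f^{H_1}$ to be $y\mapsto\int_{Z_1(\A_f)}\omega(z)(h^ph_p)(zy)\,dz$. At $\infty$, the quotient $Z_1(\R)/(Z_1(\R)\cap A_1(\R)^\circ)$ is compact, and $N_\infty(\gamma_0,s)$ is its volume times $N_{1,\infty}(z\gamma_1,s)$ for every $z\in Z_1(\R)$. We define the real part of $f^{H_1}$ by integrating $\omega(z)h_\infty(zy)$ over this quotient, or as $0$ if all stable orbital integrals of $h_\infty$ vanish. The first assertion now follows from (T) and (\ref{eq:descent}).

If $\SO_y(f^{H_1})\neq0$, then $y$ is $(G_1,H_1)$-regular and is an image at every place, of an elliptic element at $\infty$. It is then an image of an $\R$-elliptic element of $G_1(\Q)$ \cite[p.~188]{Kot90}. This proves the second assertion.
\end{proof}

\subsection{Stabilization of the formula}

By definition,
\[
\ST^{H_1}_{\mathrm{ell}}(f^{H_1})=\tau(H)\sum_{\gamma_H}\frac{\SO_y(f^{H_1})}{|\pi_0(H_{\gamma_H})(\Q)|},\qquad\iota(G,\underline H)=\frac{\tau(G)}{\tau(H)\,|\Out(\underline H)|},
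\]
where $\gamma_H$ runs over the elliptic stable classes of $H(\Q)$ and $y\in H_1(\Q)$ is any lift. The derived group of our $H_1$ need not be simply connected. Pulling $f^{H_1}$ back to a $z$-extension of $H_1$ gives a $z$-pair and leaves this expression unchanged. One passes to any other $z$-pair by an automorphic character of the fibre product over $H$ \cite[I.2.5, VI.1.15]{MW16}. So it suffices to treat our $H_1$.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Consider a nonzero term of (\ref{eq:refined}). By Theorem \ref{thm:effective}, the groups $G^\circ_{\gamma_v}$, $J_b$ and $I_0(\infty)$ are the localizations of one $\Q$-group, so the product of their signs is $1$ \cite{Kot83}. We also have $k(\gamma_0)\tau(I_0)=\tau(G)\,|\fK(I_0/\Q)|$ \cite[p.~395]{Kot86}. Fourier inversion on $\fK(I_0/\Q)$ thus turns (\ref{eq:refined}) into
\[
\mathrm{Lef}(m,f^p)=\tau(G)\sum_{\gamma_0\in\Sigma}\ \sum_{\varkappa\in\fK(I_0/\Q)}\frac{N(\gamma_0,\varkappa)}{|\pi_0(G_{\gamma_0})(\Q)|}.
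\]
All the sums have finitely many nonzero terms \cite[\S\S7--8]{Kot86}.

Call two pairs $(\gamma_0,\varkappa)$ equivalent if they correspond under a stable conjugation. Call two pairs $(\underline H,\gamma_H)$ equivalent if an isomorphism of endoscopic data matches the stable classes. Labesse \cite[Props.~IV.3.4, IV.3.5]{Lab04}, extending \cite[Lemma 9.7]{Kot86}, proves the following. The relation $(\underline H,\gamma_H)\to(\gamma_0,\varkappa)$ is a bijection from the equivalence classes of elliptic pairs $(\underline H,\gamma_H)$ on which it is defined onto the equivalence classes of elliptic pairs $(\gamma_0,\varkappa)$. Corresponding classes have the same total weight, when the pairs are weighted by
\[
|\Out(\underline H)|^{-1}\,|\pi_0(H_{\gamma_H})(\Q)|^{-1}\qquad\text{and}\qquad|\pi_0(G_{\gamma_0})(\Q)|^{-1}
\]
respectively. Together with Proposition \ref{prop:transfer}, this gives
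\[
\mathrm{Lef}(m,f^p)=\sum_{\underline H}\frac{\tau(G)}{|\Out(\underline H)|}\sum_{\gamma_H}\frac{\SO_y(f^{H_1})}{|\pi_0(H_{\gamma_H})(\Q)|}=\sum_{\underline H}\iota(G,\underline H)\,\ST^{H_1}_{\mathrm{ell}}(f^{H_1}).\qedhere
\]
\end{proof}

\end{document}
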